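\documentclass[1p,number,sort&compress]{elsarticle}
\usepackage{amsmath, amssymb, mathrsfs, enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}
\title{Nonlinear evolution equations with singular memory:\\
Finite-time singularities and the sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Volterra equation $v'=k*\Div DW(\nabla v)+f$ is considered for the kernel $k(t)=t^{\alpha-2}/\Gamma(\alpha-1)$, $1<\alpha<2$, and for a smooth energy with $\mu I\le D^2W\le\Lambda I$, $\mu>0$. Although this equation is parabolic, both global regularity and uniqueness are shown to fail. For scalar isotropic equations, a solution with zero initial data and smooth right-hand side can develop a conical singularity in finite time. This happens in every dimension $d\ge2$ if $\alpha$ is close to $2$, and for every $\alpha$ if $d$ is large. Moreover, weak solutions are unique for all systems with given constants $\mu,\Lambda$ if and only if $(\Lambda-\mu)/(\Lambda+\mu)\le\sin(\pi\alpha/2)$. Beyond this threshold, there is a one-dimensional system with an unforced Riemann problem that has two strong solutions. Both results rest on exact self-similar solutions.
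\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{Problem statement and main results}

\noindent
The subject of this paper is the initial value problem
\begin{subequations}\label{P}
\begin{equation}\label{Pa}
v'+k*Bv=f\quad\text{in }(0,T),\qquad v(0)=v_0,
\end{equation}
where
\begin{equation}\label{Pb}
Bv=-\Div DW(\nabla v),\qquad (k*h)(t)=\int_0^tk(t-s)h(s)\dd s,\qquad k(t)=\frac{t^{\alpha-2}}{\Gamma(\alpha-1)} .
\end{equation}
\end{subequations}
Here, $1<\alpha<2$, and $v(t)$ maps an open set $\Omega\subset\R^d$ into $\R^N$. The energy $W$ is smooth and satisfies $\mu I\le D^2W\le\Lambda I$ with $\mu>0$. Hence $B$ is a Lipschitz continuous, monotone potential operator.

Problem \eqref{P} models heat conduction with memory and viscoelastic solids with power-law relaxation. It lies between quasilinear diffusion ($\alpha=1$) and the quasilinear wave equation ($\alpha=2$). Its kernel is a superposition of exponential ones,
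\[
k(t)=\frac{\sin(\pi(\alpha-1))}{\pi}\int_0^\infty e^{-\lambda t}\lambda^{1-\alpha}\dd\lambda .
\]

For a single exponential kernel, Eikmeier, Emmrich, and Kreusler~\cite{EEK} prove existence, uniqueness, and stability for large data. In their equation, the nonlinearity acts instantaneously and the operator in the memory term is linear. If the nonlinearity sits in the memory term and the kernel is smooth, the equation is hyperbolic and shocks must be expected. The singular kernel in \eqref{Pb} is the favourable case, since the equation is then parabolic. Two basic questions arise. Do smooth solutions stay smooth, and are weak solutions unique? We answer both in the negative.

\begin{enumerate}[(I)]
\item \emph{Singularities} (Theorem~\ref{ThmBlowup}). There are scalar equations with isotropic energy whose solution, for $v_0=0$ and smooth $f$, develops a conical singularity in finite time. Such equations exist in every dimension $d\ge2$ if $\alpha$ is close to $2$, and for every $\alpha>1$ if $d$ is large.
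\item \emph{Uniqueness} (Theorem~\ref{ThmUnique}). Weak solutions are unique for all $d$, $N$, $W$, and all data if and only if
\begin{equation}\label{threshold}
\frac{\Lambda-\mu}{\Lambda+\mu}\le\sin\frac{\pi\alpha}{2}.
\end{equation}
If \eqref{threshold} is violated, uniqueness fails for a Riemann problem with $d=1$, $N=3$, and $f=0$, even among strong solutions.
\end{enumerate}

In both constructions, we first solve a linear equation with a self-similar source. We then choose $W$ so that this source is exactly the nonlinear part of the stress. For (I), this requires that the strain never returns to the range in which the source was switched on. For (II), one component serves as a clock, which drives an instability in the other two.

Our energies are constructed for the purpose, and we make no claim about a prescribed $W$. We do not decide uniqueness for scalar equations beyond \eqref{threshold}. Nor do we decide regularity for $d=1$, or for fixed $d$ and $\alpha$ close to $1$.

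\subsection{Literature overview}

\noindent
Equations of the form \eqref{Pa} go back to MacCamy~\cite{MacCamy} and to Dafermos and Nohel~\cite{DN}, who construct smooth solutions for smooth kernels and small data. Londen~\cite{Londen} uses a singularity in the derivative of the kernel to obtain solutions for large data. Crandall, Londen, and Nohel~\cite{CLN} treat equations with an additional, dominating instantaneous operator. The linear theory is presented in Pr\"u{\ss}~\cite{Pruess}, and a local theory for quasilinear parabolic problems in Cl\'ement, Londen, and Simonett~\cite{CLS}.

For the parabolic problem \eqref{P}, results for large data concern the scalar one-dimensional case. Gripenberg~\cite{Gripenberg} and Engler~\cite{Engler} obtain global solutions if the kernel is sufficiently singular. Bazhlekova and Cl\'ement~\cite{BC} allow all $\alpha\in(1,2)$ but restrict the oscillation of $W''$. In several dimensions, the regularity theory for $\alpha=1$ rests on the De Giorgi--Nash theorem, which Zacher~\cite{Zacher} extended to orders below one. We are not aware of an earlier example of a singularity, or of non-uniqueness, for \eqref{P} with $1<\alpha<2$. For non-uniqueness of weak solutions in the hyperbolic case, by convex integration, see Mao and Qu~\cite{MaoQu}.

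Several ideas are borrowed. The sufficiency of \eqref{threshold} is a form of the classical circle criterion (Zames~\cite{Zames}) and is close in spirit to \cite{BC}; our contribution is its necessity. Fitting the nonlinearity to a prescribed solution is a standard way of producing singular solutions of elliptic and parabolic \emph{systems}, see \v{S}ver\'ak and Yan~\cite{SY} and Mooney~\cite{Mooney}. Non-uniqueness among self-similar solutions was proposed for the Navier--Stokes equations by Jia and \v{S}ver\'ak~\cite{JS}. Lemma~\ref{LemWave} exploits the stability criterion of Matignon~\cite{Matignon} for fractional ordinary differential equations.

\subsection{Organisation of the paper}

\noindent
Section~2 fixes the notation. Section~3 contains the assumptions and the facts on the linear equation that are needed later. The singular solutions are constructed in Section~4. Section~5 is devoted to the threshold for uniqueness.

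\section{Notation}

\noindent
Throughout, we write
\[
\beta=\frac\alpha2\in\Big(\frac12,1\Big),\qquad\theta=2-\alpha\in(0,1),\qquad
(I^\gamma h)(t)=\frac1{\Gamma(\gamma)}\int_{-\infty}^t(t-s)^{\gamma-1}h(s)\dd s .
\]
Functions given on a half-line $t>t_0$ are extended by zero, so that $k*h=I^{\alpha-1}h$. Convolution over the whole real line is denoted by $\star$, and $\hat h(z)=\int_\R e^{-zt}h(t)\dd t$ is the two-sided Laplace transform. Complex powers are taken with the principal branch, and $\R^2$ is identified with $\C$. The norm of $L^2(\Omega)$ is $\|\cdot\|$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{Main assumptions and preliminary results}

\noindent
{\bf Assumption~$(\mathbf W)$}
\begin{em}
The function $W\in\mathscr C^\infty(\R^{N\times d})$ satisfies $\mu I\le D^2W\le\Lambda I$ with constants $0<\mu\le\Lambda$.
\end{em}

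\smallskip
We set $\delta=(\Lambda-\mu)/(\Lambda+\mu)$. Multiplying $W$ by a positive constant amounts to rescaling time. We may therefore assume, when convenient, that $\mu=1-\delta$ and $\Lambda=1+\delta$. Then Assumption~$(\mathbf W)$ says that the operator norm of $D^2W-I$ is at most $\delta$.

\begin{definition}
Let $v_0\in H^1_{\rm loc}(\Omega)^N$ and $f\in L^1(0,T;L^1_{\rm loc}(\Omega)^N)$. A function $v$ is a \emph{weak solution} to \eqref{P} if $v-v_0\in L^2(0,T;H_0^1(\Omega)^N)$ and, in the sense of distributions,
\[
v=v_0+I^\alpha\Div DW(\nabla v)+I^1f .
\]
\end{definition}

We use two special functions. The Mittag-Leffler function $E_{\alpha,\alpha}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+\alpha)$ is bounded in a sector around the negative real axis, see Podlubny~\cite[Thm.~1.6]{Podlubny}. By Cauchy's estimates, each of its derivatives is bounded on $(-\infty,0]$.

The Wright function $M(r)=\sum_{n\ge0}(-r)^n/(n!\,\Gamma(1-\beta-\beta n))$ is entire and positive on $[0,\infty)$. It satisfies
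\begin{equation}\label{Mdecay}
\int_0^\infty M(r)\dd r=1,\qquad M(r)+|M'(r)|\le C\exp\big(-cr^{1/(1-\beta)}\big)\quad(r\ge0).
\end{equation}
It yields the one-dimensional fundamental solution
\begin{equation}\label{Phi}
\Phi(t,x)=\frac1{2t^\beta}M\Big(\frac{|x|}{t^\beta}\Big),\qquad
\int_0^\infty e^{-zt}\Phi(t,x)\dd t=\frac12z^{\beta-1}e^{-z^\beta|x|}\quad(\re z>0),
\end{equation}
whose Fourier--Laplace transform is $z^{\alpha-1}/(z^\alpha+\xi^2)$. For these facts, see Mainardi~\cite[App.~F]{Mainardi} and Wright~\cite{Wright}. In particular, $w_0(t)=\Phi(t,\cdot)\star|\cdot|$ satisfies
\begin{equation}\label{clock}
w_0=|x|+I^\alpha\partial_x^2w_0,\qquad\partial_xw_0(t,x)=Z(x/t^\beta),\qquad Z(\rho)=\int_0^\rho M(|r|)\dd r .
\end{equation}
The function $Z$ is odd and maps $(0,\infty)$ diffeomorphically onto $(0,1)$.

\begin{lemma}\label{LemSource}
Let $G\in\mathscr C_c^\infty((0,\infty);\C)$ be extended by zero, let $g(t,x)=G(x/t^\beta)$, and set
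\begin{equation}\label{sdef}
s(t,x)=\int_0^t\!\!\int_\R\Phi(t-t',x-x')\,\partial_tg(t',x')\dd x'\dd t' .
\end{equation}
Then $s=S(x/t^\beta)$, where $S$ is Lipschitz continuous on $\R$ and smooth on $(0,\infty)$. The function $w=\int_{-\infty}^x(s-g)\dd x'$ satisfies $w=I^\alpha\partial_xs$. Moreover, for every $T>0$,
\[
w,\ w_0-|x|\in\mathscr C([0,T];H^1(\R))\cap H^1(0,T;L^2(\R)),\qquad\partial_x^2w,\ \partial_x^2w_0\in L^2(0,T;L^2(\R)).
\]
\end{lemma}

\begin{proof}
We have $\|\partial_tg(t)\|_{L^1}=Ct^{\beta-1}$, and $\partial_tg(t)$ is supported in $(0,Ct^\beta)$. Take $t=1$ and split the time integral at some $t_1\in(0,1)$. For $t'>t_1$, all $x$-derivatives can be put on $\partial_tg$. For $t'<t_1$, one derivative can be put on $\Phi$. Near a given $x>0$, all derivatives can be put on $\Phi$ if $t_1$ is small. This proves the regularity of $S$, and \eqref{Mdecay} shows that $S$ and $S'$ decay exponentially. Self-similarity follows by scaling.

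The Fourier--Laplace transform of $s$ is $z^\alpha/(z^\alpha+\xi^2)$ times that of $g$. Hence $s-g=I^\alpha\partial_x^2s$, and so $w=I^\alpha\partial_xs$. Since $\int\Phi\dd x=1$, we have $\int(s-g)\dd x=0$. Thus $w$, like $w_0-|x|$, is $t^\beta$ times an exponentially decaying profile. The squared $L^2$-norms of $\partial_xw$, $\partial_tw$, and $\partial_x^2w$ are multiples of $t^\beta$, $t^{3\beta-2}$, and $t^{-\beta}$, respectively. The same holds for $w_0-|x|$ and its first derivatives, and for $\partial_x^2w_0=2\Phi$.\qed
\end{proof}

The following standard observation ensures that a singularity cannot be avoided by passing to another classical solution.

\begin{lemma}\label{LemClassical}
Let Assumption~$(\mathbf W)$ hold and let $\Omega$ be smooth and bounded. Then \eqref{P} has at most one solution in $\mathscr C^2([0,T]\times\overline\Omega)$.
\end{lemma}

\begin{proof}
Let $v$ and $v+w$ be such solutions and set $h=Bv-B(v+w)$. Then $w'=k*h$. As $k$ is completely monotone and hence of positive type, $\int_0^t\int_\Omega w'\cdot h\ge0$. For
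\[
R(t)=\int_\Omega\big(W(\nabla v+\nabla w)-W(\nabla v)-DW(\nabla v):\nabla w\big)\dd x\ge\frac\mu2\|\nabla w\|^2 ,
\]
integration by parts gives
\[
R'+\int_\Omega w'\cdot h\dd x=\int_\Omega\nabla v':\big(DW(\nabla v+\nabla w)-DW(\nabla v)-D^2W(\nabla v)\nabla w\big)\dd x\le CR .
\]
Gronwall's lemma yields $R=0$.\qed
\end{proof}

\section{Main result: singularities in finite time}

\noindent
In this section, $N=1$. We first find a self-similar profile for a degenerate stress law. We then show that the profile persists when the law is made uniformly elliptic.

\subsection{The degenerate profile}

\noindent
A \emph{stress profile} is an odd, nondecreasing function $G\in\mathscr C^\infty(\R)$ that is constant on $[1,\infty)$. We associate with it the even, smooth function
\[
H(r)=G'(r)+(d-1)\frac{G(r)}r .
\]
Let $\mathcal X$ be the space of odd functions $P\in\mathscr C^\infty(\R)$ that have a finite limit $P(\infty)$. Convergence in $\mathcal X$ means uniform convergence of $P$ together with locally uniform convergence of $P'$. We call $P\in\mathcal X$ \emph{non-returning} if
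\begin{equation}\label{NR}
P'>0\ \text{ on }[0,1]\qquad\text{and}\qquad P>P(1)\ \text{ on }(1,\infty].
\end{equation}
Equivalently, there is $\rho_1>1$ such that $P'>0$ on $[0,\rho_1]$ and $P>P(1)$ on $[\rho_1,\infty]$. By compactness, the non-returning functions form an open subset of $\mathcal X$.

For even, smooth $h$ with $h'(r)=O(r^{-2})$ at infinity, we define $\mathcal L_\alpha h\in\mathcal X$ by
\begin{equation}\label{Ldef}
(\mathcal L_\alpha h)(\rho)=\int_0^1K_\alpha(q)\,h'(\rho q)\frac{\dd q}q,\qquad K_\alpha(q)=(1-q^{2/\alpha})^{\alpha-1}.
\end{equation}
This definition also makes sense for $\alpha=2$. Note that
\begin{equation}\label{Lprop}
(\mathcal L_\alpha h)'(\rho)=\int_0^1K_\alpha(q)h''(\rho q)\dd q,\qquad(\mathcal L_\alpha h)(\infty)=\int_0^\infty h'(r)\frac{\dd r}r .
\end{equation}

\begin{lemma}\label{LemProfile}
For every $d\ge2$ there is $\alpha_d\in(1,2)$, and for every $\alpha\in(1,2)$ there is $d_\alpha\ge2$, with the following property. If $\alpha>\alpha_d$ or $d\ge d_\alpha$, then there is a stress profile $G$ for which $\mathcal L_\alpha H$ is non-returning.
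\end{lemma}

\begin{proof}
\emph{Fixed dimension.} Let $d\ge2$, and let $G$ be any stress profile with $G(r)=r^3$ near $0$. Then $H(r)=(d+2)r^2$ near $0$, and $H>0$ on $(0,\infty)$. Since $K_2(q)=1-q$, Taylor's formula gives
\[
(\mathcal L_2H)'(\rho)=\frac{H(\rho)}{\rho^2}>0\qquad(\rho\ge0).
\]
Hence $\mathcal L_2H$ is non-returning. As $\alpha\to2$, we have $K_\alpha\to K_2$ uniformly. By \eqref{Ldef} and \eqref{Lprop}, this implies $\mathcal L_\alpha H\to\mathcal L_2H$ in $\mathcal X$, which proves the first claim.

\emph{Fixed order.} Let $\alpha\in(1,2)$ and write $K=K_\alpha$. For fixed $G$,
\[
\frac{\mathcal L_\alpha H}{d-1}=\mathcal L_\alpha(G/r)+\frac{\mathcal L_\alpha G'}{d-1}\to\mathcal L_\alpha(G/r)\quad\text{in }\mathcal X\text{ as }d\to\infty .
\]
It therefore suffices to make $\mathcal L_\alpha(G/r)$ non-returning. If $G$ vanishes near $0$, Fubini's theorem gives
\[
\mathcal L_\alpha(G/r)(\rho)=\int_0^\rho\Theta\Big(\frac r\rho\Big)\frac{G'(r)}{r^2}\dd r,\qquad\Theta(q)=K(q)-q^2\int_q^1\frac{K(p)}{p^3}\dd p .
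\]
The function $\Theta$ is absolutely continuous on compact subintervals of $(0,1]$, and $\Theta(1)=0$. Since $K$ is decreasing, $\Theta\ge K/2$. Moreover, $\Theta'\le K'+K/q$, and $K'/K\to-\infty$ as $q\to1$ because $\alpha>1$. Hence there is $q_0<1$ with $\Theta'<0$ on $[q_0,1)$. Choose $r_0\in(\sqrt{q_0},1)$ so close to $1$ that
\begin{equation}\label{r0}
\Theta(r_0)<\inf\{\Theta(q):0<q\le\sqrt{q_0}\}.
\end{equation}

Let $G_1$ be a stress profile that vanishes on $[0,r_0]$ and satisfies $G_1'>0$ on $(r_0,1)$ and $\int_0^1G_1'r^{-2}\dd r=1$. Set $P_1=\mathcal L_\alpha(G_1/r)$ and $\rho_1=r_0/q_0>1$. Then $P_1=0$ on $[0,r_0]$. For $r_0<\rho\le\rho_1$, only arguments $r/\rho\ge q_0$ occur, so that $P_1'(\rho)>0$. Furthermore, $P_1(1)\le\Theta(r_0)$. For $\rho\ge\rho_1$, only arguments $r/\rho\le q_0/r_0<\sqrt{q_0}$ occur. By \eqref{r0}, we thus have $P_1>P_1(1)$ on $[\rho_1,\infty]$.

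Finally, let $r_1\in(r_0,1)$, and let $G_2$ be a stress profile with $G_2(r)=r^3$ on $[0,r_1]$. By \eqref{Lprop}, the derivative of $\mathcal L_\alpha(G_2/r)$ is positive on $[0,r_1]$. Hence $G=G_1+\eta G_2$ has the required property for small $\eta>0$.\qed
\end{proof}

\subsection{The uniformly elliptic equation}

\begin{theorem}[Singularity formation]\label{ThmBlowup}
Let $\alpha>\alpha_d$ or $d\ge d_\alpha$ as in Lemma~\ref{LemProfile}, and let $\Omega\subset\R^d$ be a smooth, bounded domain containing the origin. Then there are an energy $W$, which depends only on $|\nabla v|$ and satisfies Assumption~$(\mathbf W)$, and a right-hand side $f\in\mathscr C^\infty([0,1]\times\overline\Omega)$ with the following property.

Problem \eqref{P} with $T=1$ and $v_0=0$ has a solution $v$ that is continuous on $[0,1]\times\overline\Omega$, has a bounded spatial gradient, and is smooth except at $(t,x)=(1,0)$. For some $a>0$,
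\[
v(1,x)=v(1,0)+a|x|\qquad\text{near }x=0 .
\]
In particular, the problem has no solution in $\mathscr C^2([0,1]\times\overline\Omega)$.
\end{theorem}

The proof relies on a self-similar solution of a linear problem, which we construct first. We shift time so that the singularity occurs at $t=0$, and set $Q=(-\infty,0]\times\R^d$ and $Q_*=Q\setminus\{(0,0)\}$. For a stress profile $G$, let
\[
g(t,x)=G\Big(\frac{|x|}{(-t)^\beta}\Big)\frac x{|x|}.
\]
This field equals $G(1)x/|x|$ for $|x|\ge(-t)^\beta$ and hence is smooth on $Q_*$. It is invariant under the scaling $(t,x)\mapsto(t/\lambda,x/\lambda^\beta)$. We fix $\psi\in\mathscr C_c^\infty((-1,1)\times\Omega)$, radial in $x$ and equal to $1$ near $(0,0)$.

\begin{lemma}\label{LemLinear}
For every $\varepsilon\in[0,1]$, there are $u^+\in\mathscr C^\infty(Q)$ and $u^-\in\mathscr C(Q)\cap\mathscr C^\infty(Q_*)$ with the following properties.
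\begin{enumerate}[(i)]
\item The function $u^-$ vanishes for $t\le t_*$, with some $t_*>-1$, and satisfies
\[
u^-=I^\alpha\Div(\varepsilon\nabla u^-+\psi g)\qquad\text{for }t<0 .
\]
\item There is $P_\varepsilon\in\mathcal X$ such that $u=u^-+u^+$ satisfies
\[
\nabla u(t,x)=P_\varepsilon\Big(\frac{|x|}{(-t)^\beta}\Big)\frac x{|x|}\qquad\text{on }Q_* .
\]
\item As $\varepsilon\to0$, we have $P_\varepsilon\to P_0=\mathcal L_\alpha H/(\beta\,\Gamma(\alpha))$ in $\mathcal X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\varphi=-(t\partial_t+\beta x\cdot\nabla)\psi$. This function vanishes near $(0,0)$, and on $Q_*$ we have
\begin{equation}\label{partition}
\int_0^1\varphi\Big(\frac t\lambda,\frac x{\lambda^\beta}\Big)\frac{\dd\lambda}\lambda=\psi(t,x),\qquad
\int_0^\infty\varphi\Big(\frac t\lambda,\frac x{\lambda^\beta}\Big)\frac{\dd\lambda}\lambda=1 .
\end{equation}
The function $F=\Div(\varphi g)$ is smooth on $Q$, radial in $x$, and compactly supported. It vanishes for $t\le t_*$, with some $t_*>-1$. Define $U$ through its spatial Fourier transform,
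\[
\mathcal FU(t,\xi)=\int_0^1\tau^{\alpha-1}E_{\alpha,\alpha}(-\varepsilon|\xi|^2\tau^\alpha)\,\mathcal FF(t-\tau,\xi)\dd\tau\qquad(t\le0).
\]
Then $U=I^\alpha(\varepsilon\Delta U+F)$, and $U=0$ for $t\le t_*$. All $\xi$-derivatives of the Mittag-Leffler factor are polynomially bounded, uniformly in $\varepsilon,\tau\in[0,1]$. Consequently, $U$ and each of its time derivatives are bounded in the Schwartz space, uniformly in $t\le0$ and $\varepsilon\in[0,1]$. They converge in that space as $\varepsilon\to0$, uniformly in $t$. Since $U$ is radial, $\nabla U(t,0)=0$.

By scaling, $U_\lambda(t,x)=\lambda^\beta U(t/\lambda,x/\lambda^\beta)$ satisfies
\begin{equation}\label{Ulambda}
U_\lambda=I^\alpha\Div\big(\varepsilon\nabla U_\lambda+\varphi(t/\lambda,x/\lambda^\beta)\,g\big).
\end{equation}
We set
\[
u^-=\int_0^1U_\lambda\frac{\dd\lambda}\lambda,\qquad u^+(t,x)=\int_1^\infty\big(U_\lambda(t,x)-U_\lambda(t,0)\big)\frac{\dd\lambda}\lambda .
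\]
Because $\nabla U(t,0)=0$, the difference $U_\lambda(t,x)-U_\lambda(t,0)$ and all its derivatives are $O(\lambda^{-\beta})$ as $\lambda\to\infty$, locally uniformly on $Q$. Hence $u^+$ is smooth. The bound $|U_\lambda|\le C\lambda^\beta$ shows that $u^-$ is continuous. If $t<0$, only values $\lambda>-t$ contribute to $u^-$. If $x\ne0$, every derivative of $U_\lambda$ is $O(\lambda)$ as $\lambda\to0$, locally uniformly. Hence $u^-$ is smooth on $Q_*$. Integrating \eqref{Ulambda} over $\lambda\in(0,1)$ and using \eqref{partition} gives (i).

The field
\[
\nabla u(t,x)=\int_0^\infty(\nabla U)\Big(\frac t\lambda,\frac x{\lambda^\beta}\Big)\frac{\dd\lambda}\lambda
\]
is radial and invariant under the scaling. Thus (ii) holds with
\[
P_\varepsilon(\rho)=\partial_1u(-1,\rho e_1)=\partial_1u(-\rho^{-1/\beta},e_1)\qquad(\rho>0).
\]
The second expression shows that $P_\varepsilon(\infty)$ exists. All the bounds above are uniform in $\varepsilon$, so that $u$ converges in $\mathscr C^2_{\rm loc}(Q_*)$ as $\varepsilon\to0$. The two expressions for $P_\varepsilon$ then give $P_\varepsilon\to P_0$ in $\mathcal X$.

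For $\varepsilon=0$, we have $\nabla U=I^\alpha\nabla F$. The bound $|\nabla F|\le C|x|$ justifies Fubini's theorem, and \eqref{partition} yields $\nabla u=I^\alpha\nabla\Div g$ for $t<0$. Since
\[
\nabla\Div g=(-t)^{-\alpha}H'\Big(\frac{|x|}{(-t)^\beta}\Big)\frac x{|x|},
\]
evaluation at $t=-1$ gives
\[
P_0(\rho)=\frac1{\Gamma(\alpha)}\int_1^\infty(\tau-1)^{\alpha-1}\tau^{-\alpha}H'(\rho\tau^{-\beta})\dd\tau .
\]
The substitution $q=\tau^{-\beta}$ proves (iii).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThmBlowup}]
Let $G$ be given by Lemma~\ref{LemProfile}. By Lemma~\ref{LemLinear}(iii), we can fix $\varepsilon>0$ so small that $P=P_\varepsilon$ is non-returning. Define
\[
\gamma(y)=G\big((P|_{[-1,1]})^{-1}(y)\big)\ \text{ if }|y|\le P(1),\qquad\gamma(y)=G(1)\operatorname{sign}y\ \text{ otherwise}.
\]
Since $P$ is a diffeomorphism near $[-1,1]$ and $G$ is constant on $[1,\infty)$, the function $\gamma$ is smooth, odd, and nondecreasing. The second condition in \eqref{NR} gives the decisive identity
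\[
\gamma(P(\rho))=G(\rho)\qquad\text{for all }\rho\in[0,\infty].
\]
We set
\[
W(\xi)=\frac\varepsilon2|\xi|^2+\int_0^{|\xi|}\gamma(y)\dd y .
\]
This function is smooth, because the primitive of $\gamma$ is smooth and even. The eigenvalues of $D^2W(\xi)$ are $\varepsilon+\gamma'(|\xi|)$ and $\varepsilon+\gamma(|\xi|)/|\xi|$. Hence Assumption~$(\mathbf W)$ holds. By Lemma~\ref{LemLinear}(ii),
\begin{equation}\label{constit}
DW(\nabla u)=\varepsilon\nabla u+g\qquad\text{on }Q_* .
\end{equation}

Now let $v=\psi u$ and consider
\[
r_1=v-u^-,\qquad r_2=DW(\nabla v)-\varepsilon\nabla u^--\psi g .
\]
Both functions are smooth on $Q_*$. Near $(0,0)$, we have $r_1=u^+$ and, by \eqref{constit}, $r_2=\varepsilon\nabla u^+$. Thus they are smooth on all of $Q$. They also vanish in a neighbourhood of $\{t\le-1\}$. Differentiating the equation in Lemma~\ref{LemLinear}(i), we find for $-1<t<0$ that
\[
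v'-I^{\alpha-1}\Div DW(\nabla v)=r_1'-I^{\alpha-1}\Div r_2=:f .
\]
Time derivatives of $I^{\alpha-1}\Div r_2$ can be put on $r_2$, so $f$ is smooth on $[-1,0]\times\R^d$.

The function $v$ vanishes at $t=-1$ and near $\partial\Omega$, and its gradient is bounded. Near $x=0$, we have $\nabla v(0,x)=a\,x/|x|$ with $a=P(\infty)>P(1)>0$. Shifting time by $1$ gives the asserted solution. By Lemma~\ref{LemClassical}, a solution in $\mathscr C^2([0,1]\times\overline\Omega)$ would agree with $v$ for $t<1$. By continuity it would agree with $v$ at $t=1$, which is impossible.\qed
\end{proof}

\begin{remark}
Each derivative $\partial_jv$ solves a linear equation in divergence form with the bounded, uniformly elliptic coefficient $D^2W(\nabla v)$ and a smooth right-hand side. It is bounded but discontinuous. Hence the dimension-independent range of validity of the De Giorgi--Nash theorem ends exactly at the order $\alpha=1$.
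\end{remark}

\section{The sharp threshold for uniqueness}

\begin{theorem}[Uniqueness]\label{ThmUnique}
Let $1<\alpha<2$ and $0<\mu\le\Lambda$, and set $\delta=(\Lambda-\mu)/(\Lambda+\mu)$.
\begin{enumerate}[(i)]
\item Let $\delta\le\sin(\pi\alpha/2)$. Then \eqref{P} has at most one weak solution, for all $d$, $N$, $\Omega$, $v_0$, $f$, and every $W$ satisfying Assumption~$(\mathbf W)$.
\item Let $\delta>\sin(\pi\alpha/2)$. Then there is $W\in\mathscr C^\infty(\R^3)$ satisfying Assumption~$(\mathbf W)$ such that \eqref{P} with
\[
\Omega=\R,\qquad v_0(x)=(|x|,0,0),\qquad f=0
\]
has two different self-similar solutions $v^\pm$ on $(0,\infty)$. The strains $\partial_xv^\pm$ are bounded, and they are Lipschitz continuous in $x$ for each $t>0$. For every $T>0$,
\[
v^\pm-v_0\in\mathscr C([0,T];H^1(\R)^3)\cap H^1(0,T;L^2(\R)^3),\qquad\partial_x^2v^\pm\in L^2(0,T;L^2(\R)^3).
\]
\end{enumerate}
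\end{theorem}

Part (ii) is prepared by two lemmas. The first concerns travelling waves. If the strain $P$ and the stress $S=P+\Psi$ depend only on $y=t-x$, then the equation $P=I^\alpha\partial_x^2S$ formally becomes $(1-z^\theta)\hat S=\hat\Psi$. We begin by inverting this symbol.

Let $m\ne0$ with $|\arg m|<\theta\pi$, and put $z_m=m^{1/\theta}$. Cauchy's formula on a keyhole contour gives, for $z\in\C\setminus(-\infty,0]$ with $z\ne z_m$,
\begin{equation}\label{keyhole}
\frac1{z^\theta-m}=\frac{z_m^{1-\theta}}{\theta(z-z_m)}+\int_0^\infty\frac{\varrho_m(r)}{z+r}\dd r,
\end{equation}
where
\[
\varrho_m(r)=\frac{\sin\theta\pi}\pi\,\frac{r^\theta}{(r^\theta e^{i\theta\pi}-m)(r^\theta e^{-i\theta\pi}-m)} .
\]
We define
\[
\kappa(y)=\frac{e^y}\theta\quad(y<0),\qquad\kappa(y)=-\int_0^\infty\varrho_1(r)e^{-ry}\dd r\quad(y>0).
\]
Since $\varrho_1(r)/r$ is integrable, $\kappa\in L^1(\R)$. Taking $m=1$ in \eqref{keyhole} and then letting $z\to0$, we obtain
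\begin{equation}\label{kappa}
\hat\kappa(z)=\frac1{1-z^\theta}\quad(0<\re z<1),\qquad\int_\R\kappa\dd y=1 .
\end{equation}

\begin{lemma}\label{LemWave}
Let $\sin(\pi\alpha/2)<\delta<1$. Then there are $\Psi\in\mathscr C_c^\infty(\R;\C)$ and a compact interval $J$, which contains $\supp\Psi$ in its interior, such that
\begin{equation}\label{gain}
|\Psi|<\delta\,|\kappa\star\Psi-\Psi|\qquad\text{on }J .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a wave on a half-line.} Since $\sin(\pi\theta/2)=\sin(\pi\alpha/2)<\delta$, the open set
\[
\mathcal M=\{m:\ |1/m-1|<\delta,\ \theta\pi/2<\arg m<\theta\pi\}
\]
is not empty. For $m\in\mathcal M$, we have $\re z_m<0$. Define $S_m(y)=e^y$ for $y<0$ and
\begin{equation}\label{Sm}
S_m(y)=(1-m)\left(\frac{z_m^{1-\theta}e^{z_my}}{\theta(1-z_m)}+\int_0^\infty\frac{\varrho_m(r)e^{-ry}}{1+r}\dd r\right)\qquad(y\ge0).
\end{equation}
By \eqref{keyhole} with $z=1$, the function $S_m$ is continuous and $S_m(0)=1$. Set $\Psi_m=(1-m)S_m\mathbf 1_{[0,\infty)}$. Again by \eqref{keyhole}, for $0<\re z<1$,
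\[
\hat S_m(z)=\frac{1-m}{(1-z)(z^\theta-m)},\qquad\hat\Psi_m(z)=(1-m)\Big(\hat S_m(z)-\frac1{1-z}\Big)=(1-z^\theta)\hat S_m(z).
\]
Hence $\kappa\star\Psi_m=S_m$. On $[0,\infty)$, it follows that
\begin{equation}\label{ratio}
\kappa\star\Psi_m-\Psi_m=mS_m,\qquad|\Psi_m|=|1/m-1|\,|mS_m| .
\end{equation}
We have $|\varrho_m(r)|\le Cr^\theta$, and $r^{-\theta}\varrho_m(r)$ has a nonzero limit as $r\to0$. Therefore,
\begin{equation}\label{tail}
y^{1+\theta}S_m(y)\to\ell\ne0\qquad\text{as }y\to\infty .
\end{equation}

\emph{Step 2: absence of zeros.} For fixed $y>0$, the right-hand side of \eqref{Sm} is holomorphic in the sector $|\arg m|<\theta\pi$. Its singularity at $m=1$ is removable, with value $e^y$. Thus it does not vanish identically, and each of its zeros has finite order. A zero of order $n$ lies in the set
\[
\{(y,m):\ y>0,\ \partial_m^{n-1}S_m(y)=0,\ \partial_m^nS_m(y)\ne0\}.
\]
By the implicit function theorem, this set is a countable union of $\mathscr C^1$-curves. Its projection onto the $m$-plane therefore has measure zero. We can thus fix $m\in\mathcal M$ such that $S_m$ has no zeros. With \eqref{tail}, this gives
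\begin{equation}\label{lower}
|S_m(y)|\ge c(1+y)^{-1-\theta}\qquad(y\ge0).
\end{equation}

\emph{Step 3: truncation.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Set $\Psi^L=\chi(\cdot/L)\Psi_m$ and $R^L=\Psi_m-\Psi^L$. By \eqref{tail}, the functions $L^{1+\theta}R^L(L\,\cdot)$ converge uniformly, as $L\to\infty$, to a bounded and uniformly continuous function. Since $\kappa$ is integrable with integral $1$, it follows that
\[
\sup_\R|\kappa\star R^L-R^L|=o(L^{-1-\theta}).
\]
Together with \eqref{ratio} and \eqref{lower}, this shows that $\kappa\star\Psi^L-\Psi^L=(1+o(1))\,mS_m$ uniformly on $[0,2L]$. As $|\Psi^L|\le|\Psi_m|$ and $|1/m-1|<\delta$, we can fix $L$ such that $\Psi^L$ satisfies the inequality in \eqref{gain} on $[0,2L]$.

\emph{Step 4: smoothing.} The function $S^L=\kappa\star\Psi^L$ is continuous. The inequality just proved says that, on $[0,2L]$, we have $S^L\ne0$ and
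\[
\Psi^L/S^L\in\mathcal D=\{b\in\C:\ |b|<\delta|1-b|\}.
\]
Since $\delta<1$, the set $\mathcal D$ is an open disc containing $0$. The function $\Psi^L$ is continuous on $[0,2L]$ and vanishes outside. Hence there are a compact, convex set $\mathcal D'\subset\mathcal D$ and a compact interval $J$, containing $[0,2L]$ in its interior, such that $\Psi^L(y')/S^L(y)\in\mathcal D'$ whenever $y\in J$ and $|y'-y|$ is small.

Let $\Psi$ be the mollification of $\Psi^L$ by a nonnegative kernel of small width. By convexity, $\Psi/S^L\in\mathcal D'$ on $J$. Moreover, $\kappa\star\Psi\to S^L$ uniformly as the width tends to $0$. Thus \eqref{gain} holds if the width is small enough.\qed
\end{proof}

The second lemma transfers this wave to the self-similar setting.

\begin{lemma}\label{LemTransfer}
Let $\sin(\pi\alpha/2)<\delta<1$. Then there are $G\in\mathscr C_c^\infty((0,\infty);\C)$ and a compact interval $J_*\subset(0,\infty)$, which contains $\supp G$ in its interior, such that the profile $S$ of Lemma~\ref{LemSource} satisfies $|G|<\delta|S-G|$ on $J_*$.
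\end{lemma}

\begin{proof}
Let $\Psi$ and $J$ be as in Lemma~\ref{LemWave}. For large $n$, set $G(\rho)=\Psi(n/\beta-n^\beta\rho)$. Then
\[
g(t,x)=\Psi(y'),\qquad\partial_tg(t,x)=\frac{n-\beta y'}t\,\Psi'(y'),\qquad\text{where }y'=\frac n\beta-x\Big(\frac nt\Big)^\beta .
\]
At $\rho=n^{-\beta}(n/\beta-y)$, we have $G(\rho)=\Psi(y)$ and $S(\rho)=s(n,n/\beta-y)$. In \eqref{sdef}, we use the variables $\tau=n-t'$ and $y'$. With $q=1-\tau/n$, this gives
\[
S(\rho)=\int_0^n\!\!\int_J\Phi\Big(\tau,\frac n\beta(1-q^\beta)+q^\beta y'-y\Big)\Big(1-\frac{\beta y'}n\Big)q^{\beta-1}\Psi'(y')\dd y'\dd\tau .
\]
By concavity, $\frac n\beta(1-q^\beta)\ge\tau$, and this expression tends to $\tau$ as $n\to\infty$. In view of \eqref{Mdecay}, the factor $\Phi$ is therefore bounded by $C\tau^{-\beta}e^{-c\tau}$, uniformly in $n$ and in $y,y'\in J$. The range $\tau>n/2$ contributes $O(ne^{-cn/2})$. For $\tau\le n/2$, we have $q^{\beta-1}\le2$. Dominated convergence now shows that, uniformly in $y\in J$,
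\[
S(\rho)\to(\kappa_1\star\Psi')(y),\qquad\kappa_1(y)=\int_0^\infty\Phi(\tau,\tau-y)\dd\tau .
\]
For real $z\in(0,1)$, Tonelli's theorem and \eqref{Phi} give
\[
\hat\kappa_1(z)=\frac12z^{\beta-1}\int_\R e^{-z^\beta|x|+zx}\dd x=\frac{z^{\alpha-1}}{z^\alpha-z^2}=\frac1{z(1-z^\theta)} .
\]
Comparing with \eqref{kappa}, we conclude that $\kappa_1\star\Psi'=\kappa\star\Psi$. The inequality \eqref{gain} is strict on a compact set. Hence the claim holds with $J_*=n^{-\beta}(n/\beta-J)$ once $n$ is large.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThmUnique}]
We normalise $\mu=1-\delta$ and $\Lambda=1+\delta$.

(i) Let $w$ be the difference of two weak solutions. Then $w=I^\alpha(\Delta w+\Div g)$ with $|g|\le\delta|\nabla w|$. We extend $g$ by zero for $t>T$. For $\re z>0$, we have $|\arg z^\alpha|<\pi\alpha/2$, and so
\[
\nu(z):=\inf_{r\ge0}|1+rz^\alpha|>\sin\frac{\pi\alpha}2 .
\]
By the Lax--Milgram lemma, the equation $(z^\alpha-\Delta)\omega=\Div\hat g(z)$ has a unique solution $\omega(z)\in H_0^1$, which is holomorphic in $z$. Testing with $\omega$ gives
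\[
\|\nabla\omega(z)\|\le\frac{\|\hat g(z)\|}{\nu(z)},\qquad|z|^\alpha\|\omega(z)\|^2\le C\|\hat g(z)\|^2 .
\]
By the Paley--Wiener theorem, $\omega$ is the Laplace transform of a function $\tilde w$ with $e^{-t}\tilde w\in L^2(0,\infty;H_0^1)$ and $\tilde w=I^\alpha(\Delta\tilde w+\Div g)$. Each spectral projection of the Dirichlet Laplacian onto a bounded interval turns the equation for $w-\tilde w$ into a homogeneous Volterra equation with a bounded operator. Hence $w=\tilde w$ on $(0,T)$.

If $g\ne0$, Plancherel's theorem on the line $\re z=1$ yields
\[
\sin^2\frac{\pi\alpha}2\int_0^Te^{-2t}\|\nabla w\|^2\dd t<\int_0^Te^{-2t}\|g\|^2\dd t\le\delta^2\int_0^Te^{-2t}\|\nabla w\|^2\dd t .
\]
This contradicts $\delta\le\sin(\pi\alpha/2)$. Thus $g=0$, and so $w=0$.

(ii) Let $G$, $S$, and $J_*$ be as in Lemma~\ref{LemTransfer}, and set $P=S-G$. This function is bounded on $\R$, and it is smooth and nonzero on $J_*$. We write the points of $\R^3$ as $(\zeta,\xi)\in\R\times\C$. With $Z$ from \eqref{clock}, define $b$ and $h$ by
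\[
b(Z(\rho))=\frac{G(\rho)}{\overline{P(\rho)}},\qquad h'(Z(\rho))=-\frac12\re\Big(\overline{b'(Z(\rho))}\,P(\rho)^2\Big)\qquad(\rho\in J_*),
\]
together with $b=h'=0$ outside $Z(J_*)$ and $h(0)=0$. Then $b$ and $h'$ are smooth and compactly supported, and $\delta':=\max|b|<\delta$.

The quadratic form $\xi\mapsto\frac12\re(\bar b\xi^2)$ has the gradient $b\bar\xi$, and its Hessian has the eigenvalues $\pm|b|$. Let $\eta(\xi)=\chi(L^{-1}\log|\xi|)$, with $\chi$ as in the proof of Lemma~\ref{LemWave} and $L$ large. Then $\eta$ is smooth and compactly supported, and it equals $1$ in a neighbourhood of the range of $\pm P$. Moreover, $|\xi||D\eta|+|\xi|^2|D^2\eta|\le C/L$. We set
\[
V(\zeta,\xi)=\frac12\eta(\xi)\re\big(\overline{b(\zeta)}\,\xi^2\big)+h(\zeta),\qquad
W(\zeta,\xi)=\frac12\big(\zeta^2+|\xi|^2\big)+\varepsilon^2V\Big(\zeta,\frac\xi\varepsilon\Big).
\]
The $\xi\xi$-block of $D^2W-I$ has norm at most $\delta'+C/L$. For fixed $L$, all other entries are $O(\varepsilon)$. Choosing first $L$ large and then $\varepsilon>0$ small, we obtain Assumption~$(\mathbf W)$.

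By the definitions of $b$ and $h$, we have for every $\rho\in\R$
\[
\partial_\zeta V\big(Z(\rho),\pm P(\rho)\big)=0,\qquad D_\xi V\big(Z(\rho),\pm P(\rho)\big)=\pm G(\rho).
\]
Consequently,
\begin{equation}\label{stress}
DW\big(Z(\rho),\pm\varepsilon P(\rho)\big)=\big(Z(\rho),\pm\varepsilon S(\rho)\big)\qquad(\rho\in\R).
\end{equation}
Let $w_0$ be as in \eqref{clock} and $w$ as in Lemma~\ref{LemSource}, so that $\partial_xw=P(x/t^\beta)$. Set $v^\pm=(w_0,\pm\varepsilon w)$. By \eqref{stress},
\[
I^\alpha\partial_xDW(\partial_xv^\pm)=\big(I^\alpha\partial_x^2w_0,\ \pm\varepsilon I^\alpha\partial_xs\big)=\big(w_0-|x|,\ \pm\varepsilon w\big)=v^\pm-v_0 .
\]
Thus both $v^+$ and $v^-$ solve \eqref{P}, and their regularity follows from Lemma~\ref{LemSource}. They are different because $P\ne0$ on $J_*$.\qed
\end{proof}

\begin{remark}
The solutions $v^\pm$ are exchanged by the reflection $\xi\mapsto-\xi$, which preserves $W$ and the data. No energy criterion can therefore distinguish between them. Furthermore, $y\mapsto-\partial_xDW(\partial_xv_0+\partial_xy)$ is a Lipschitz continuous, monotone potential operator from $H^1(\R)^3$ into its dual. Hence uniqueness also fails for the abstract equation \eqref{Pa} with such operators, for every $\alpha\in(1,2)$.
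\end{remark}

\end{document}
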